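\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\diag}{\operatorname{diag}}

\title{Sharp Conditions for Exponential Decay of Eigenfunctions and Accumulation of Eigenvalues on Manifolds with Asymptotically Cylindrical Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalvin proved that on a manifold with axial analytic asymptotically cylindrical ends the non-threshold eigenfunctions of the Laplacian decay exponentially, and the eigenvalues accumulate only at thresholds and only from below. We remove the analyticity and find the exact limits of validity of these assertions. Suppose that one axial derivative, of any order $m\geq0$, of the perturbation of the product metric is bounded by a non-increasing function $\omega$, and put $\ell=\liminf_{x\to\infty}(\log x)^{-1}\int_1^x\omega$. Both assertions hold for all such metrics if and only if $\ell=0$. Accumulation outside the thresholds is excluded for all such metrics if and only if $\ell<\infty$. No rate of convergence is required of the metric itself, unless $m=0$. An exponentially decaying eigenfunction has an exact rate of decay, which either corresponds to a threshold or is infinite. We show that the infinite rate occurs even on axial analytic ends.
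\end{abstract}

\section{Introduction}

Let $(\cM,\mathsf g)$ be a Riemannian manifold that outside of a compact set is a semi-cylinder $\R_+\times\Omega$, and let the difference $p(x)$ between $\mathsf g$ and a product metric $dx\otimes dx+\mathfrak h$ tend to zero as $x\to+\infty$. The eigenvalues of the Laplacian on the compact cross-section $(\Omega,\mathfrak h)$ are called thresholds. We ask for which $p$ the non-threshold eigenfunctions of the Laplacian $\Delta$ on $\cM$ decay exponentially, and where the eigenvalues of $\Delta$ can accumulate.

If $p=0$, the eigenvalues have no finite accumulation points~\cite{CZ}. Under assumptions on the rate of convergence of $p$, accumulation outside the thresholds is excluded by the Mourre theory; see Froese and Hislop~\cite{FHis}, and Richard and Tiedra de Aldecoa~\cite{RT}, who treat sums of short-range and long-range terms with power decay. Edward~\cite{Ed} studied decay and accumulation when the variables separate. The model for such results is the work of Froese and Herbst~\cite{FH} and Perry~\cite{Pe} on $N$-body operators, extended to second order perturbations by Vasy~\cite{Va}. Kalvin~\cite[Theorem~3.1]{Ka} allowed arbitrarily slow convergence, but required that $p$ continue analytically to a sector around the axis. He proved that the non-threshold eigenfunctions then decay at any exponential rate smaller than the one given by the next threshold, and that the eigenvalues accumulate only at thresholds and only from below.

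In this paper we prove the following. 1)~Kalvin's conclusions hold as soon as $\partial_x^mp$ is $o(1/x)$ for a single $m\geq0$, or is bounded and integrable for a single $m\geq1$, and in fact under a weaker condition which contains both. Nothing is assumed about the derivatives along $\Omega$. 2)~If $\partial_x^mp=O(1/x)$, with an arbitrarily large constant, then these conclusions may fail, but the eigenvalues still accumulate only at thresholds. 3)~For every $m$ and every monotone majorant of $\partial_x^mp$ we decide which of these assertions hold. 4)~On axial analytic ends an eigenfunction may decay faster than any exponential, so the thresholds give no lower bound for eigenfunctions. To our knowledge, the non-analytic cases with $m\geq2$, the critical case 2), and the example 4) are new outside of problems that reduce to one dimension.

We use neither complex scaling nor commutator estimates. The solutions of subexponential growth are described by a finite system of ordinary differential equations. This is a linear version of the center manifold reduction, cf.~\cite{Mi,KM}. Our reduction commutes with translations and is holomorphic in the metric. Hence an almost analytic extension of $p$, in the spirit of~\cite{Dy}, yields one for the system. We then separate the waves going to the right from those going to the left by solving a Riccati equation in the imaginary direction. Complex time is used for a similar purpose in adiabatic theory~\cite{JKP}.

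Several ideas come from Schr\"odinger operators on the half-line. There, conditions on higher derivatives were studied by Stolz~\cite{St}, and Kiselev, Last and Simon~\cite{KLS} treated potentials $O(1/x)$ by an almost orthogonality argument, of which we give a multichannel version. Our examples with many eigenvalues follow Naboko~\cite{Na} and Simon~\cite{Si}; see also~\cite{JL}. Fast decay is produced by passing from one transversal mode to the next, an idea of Pli\'s~\cite{Pl} and Miller~\cite{Mil} used on cylinders in~\cite{KLP,DJ}. The coefficients in those works are glued from pieces and are not analytic.

Section~\ref{s2} introduces the classes of ends, and Section~\ref{s3} states the results. Section~\ref{s4} collects what is true on every asymptotically cylindrical end. The reduction is carried out in Section~\ref{s5}, and the main theorem is proved in Section~\ref{s6}. Sections~\ref{s7} and~\ref{s8} contain the counterexamples.

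\section{Manifolds with subcritical and critical ends}\label{s2}

Let $(\Omega,\mathfrak h)$ be a smooth compact $n$-dimensional Riemannian manifold, $n\geq1$. It may be disconnected and may have a boundary. Let $\cM=\cM_c\cup(\R_+\times\Omega)$ be a smooth manifold with $\cM_c$ compact, and let $\mathsf g$ be a smooth metric on $\cM$. Put $\mathsf g_\infty=dx\otimes dx+\mathfrak h$. Denote by $E$ the Banach space of continuous complex symmetric $2$-tensors of $\R\times\Omega$ along a cross-section, with the maximum norm $|\cdot|$ induced by $\mathsf g_\infty$. On the end we write
\[
\mathsf g=\mathsf g_\infty+p(x),\qquad p(x)\in E.
\]
Only large $x$ matter, so we cut $p$ off near $x=0$ and extend it by zero to $x\leq0$.

\begin{defn}
The end is \emph{asymptotically cylindrical} if $|p(x)|\to0$ as $x\to+\infty$.
\end{defn}

This is assumed throughout. The end is \emph{axial analytic} in the sense of~\cite{Ka} if $p$ continues to a holomorphic function in a sector $|\arg z|<\alpha$, with values in the smooth tensors, and $p(z)\to0$ in $C^1(\Omega)$ as $z\to\infty$ in the sector.

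For a bounded measurable function $\omega\geq0$ on $[1,\infty)$ we set
\begin{equation}\label{ell}
\ell(\omega)=\liminf_{x\to+\infty}\frac1{\log x}\int_1^x\omega(t)\,dt\in[0,\infty].
\end{equation}
By an \emph{extension} we mean a $C^2$ function $P:\{\Im z\geq0\}\to E$, bounded together with its derivatives of order at most two, such that $\sup_{t\geq0}|P(x+it)|\to0$ as $x\to+\infty$. For $\epsilon>0$ its \emph{defect} is
\begin{equation}\label{defect}
\delta_\epsilon(x)=\sup_{x'\in\R}e^{-\epsilon|x-x'|}|p(x')-P(x')|+\sup_{\Im z\geq0}e^{-\epsilon|x-z|}|\bar\partial P(z)|,
\end{equation}
where $\bar\partial=\frac12(\partial_x+i\partial_t)$ for $z=x+it$.

\begin{defn}\label{classes}
The end is \emph{subcritical} if for every $\epsilon>0$ there is an extension with $\ell(\delta_\epsilon)=0$. It is \emph{at most critical} if for every $\epsilon>0$ there is an extension whose defect $\delta_\epsilon$ has on $[1,\infty)$ a non-increasing majorant $\omega$ with $\ell(\omega)<\infty$.
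\end{defn}

These conditions can be checked on the real axis.

\begin{prop}\label{real}
Let $p=p_0+\dots+p_m$, where $p_r\in C^r(\R;E)$ and $p_r(x)\to0$ as $x\to+\infty$. Assume that for large $x$
\begin{equation}\label{major}
\sup_{x\leq x'\leq x+1}|p_0(x')|+\sum_{r=1}^m|\partial_x^rp_r(x)|\leq\omega(x),
\end{equation}
where $\omega$ is bounded. If $\ell(\omega)=0$, the end is subcritical. If $\omega$ is non-increasing and $\ell(\omega)<\infty$, the end is at most critical.
\end{prop}

\begin{proof}
We may assume that all $p_r$ vanish for $x\leq0$. After replacing $\omega$ by a large constant on a half-line $x\leq x_0$, we have~\eqref{major} on $\R$. Choose $\phi_0,\dots,\phi_m\in C_c^\infty(-1,1)$ with $\int\xi^j\phi_r(\xi)\,d\xi=\delta_{jr}$ for $0\leq j,r\leq m$, and put
\[
k(\xi,t)=\frac1{1+t}\sum_{j=0}^m\Bigl(\frac{it}{1+t}\Bigr)^j\phi_j\Bigl(\frac\xi{1+t}\Bigr),\qquad
P(x+it)=\int(p-p_0)(x')\,k(x'-x,t)\,dx'.
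\]
The kernel $k$ and its derivatives are $O((1+t)^{-1})$ and vanish for $|\xi|\geq1+t$. Hence $P$ and its derivatives are bounded, and $|P(x+it)|$ is at most a constant times the mean of $|p-p_0|$ over $[x-1-t,x+1+t]$. This mean tends to zero as $x\to+\infty$ uniformly in $t$, because $p-p_0$ tends to zero at $\pm\infty$. Thus $P$ is an extension.

Since $\int\xi^jk(\xi,t)\,d\xi=(it)^j$ for $j\leq m$, the kernel maps a polynomial of degree at most $m$ to its holomorphic continuation. We subtract from each $p_r$, $r\geq1$, its Taylor polynomial of degree $r-1$ at $x$, and we note that $|p_0(x)|\leq\int_{x-1}^x\omega$. This gives
\[
|p(x)-P(x)|\leq C\int_{x-1}^{x+1}\omega,\qquad|\bar\partial P(x+it)|\leq C(1+t)^m\int_{x-1-t}^{x+1+t}\omega .
\]
Consequently $\delta_\epsilon(x)\leq C_\epsilon\int e^{-\epsilon|\xi|/4}\omega(x-\xi)\,d\xi$. The right hand side is non-increasing if $\omega$ is. As $\omega$ is bounded, the integral of the right hand side over $[1,X]$ is at most $C\int_1^X\omega+C$. Both assertions follow.
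\end{proof}

On an axial analytic end the Cauchy inequalities give $|\partial_x^2p|=O(x^{-2})$, so the end is subcritical.

\section{Summary of main results}\label{s3}

Let $\Delta$ be the selfadjoint operator in $L^2(\cM)$ defined by the form $\|du\|^2$ on $H^1(\cM)$ or on $H_0^1(\cM)$. If $\partial\cM\neq\varnothing$, this is the Neumann or the Dirichlet Laplacian. Let $\Delta_\Omega$ be the Laplacian on $(\Omega,\mathfrak h)$ with the same boundary condition. Its distinct eigenvalues $\nu_1<\nu_2<\dots$ are the thresholds. We define the \emph{rate of decay} of an eigenfunction $\Psi$ by
\begin{equation}\label{rate}
\kappa(\Psi)=-\lim_{x\to+\infty}\frac1x\log\|\Psi\|_{L^2((x,\infty)\times\Omega)}.
\end{equation}
Accumulation always refers to finite points.

\begin{thm}\label{main}
Let $(\cM,\mathsf g)$ be a manifold with an asymptotically cylindrical end.
\begin{itemize}
\item[1.] Every eigenvalue $\mu$ of $\Delta$ has finite multiplicity. For every corresponding eigenfunction $\Psi$ the limit~\eqref{rate} exists and equals $0$, $\infty$, or $\sqrt{\nu_j-\mu}$ for some $\nu_j>\mu$. For any $\gamma>-\kappa(\Psi)$ we have
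\begin{equation}\label{pointwise}
\|\Psi(x)\|_{L^2(\Omega)}\leq Ce^{\gamma x},\qquad x\geq1.
\end{equation}
\item[2.] If the end is subcritical, then $\kappa(\Psi)>0$ whenever $\mu$ is not a threshold. In particular,~\eqref{pointwise} then holds for all $\gamma>-\min_{\nu_j>\mu}\sqrt{\nu_j-\mu}$. The eigenvalues can accumulate only at thresholds and only from below.
\item[3.] If the end is at most critical, then the eigenvalues can accumulate only at thresholds.
\end{itemize}
\end{thm}

Assertions 1 and 2 contain~\cite[Theorem~3.1]{Ka}. The next theorem shows that the hypotheses are optimal.

\begin{thm}\label{sharp}
Let $m\geq0$ be an integer, and let $\omega$ be a positive non-increasing function on $[1,\infty)$. Consider all manifolds with asymptotically cylindrical ends such that $|\partial_x^mp(x)|\leq\omega(x)$ for large $x$.
\begin{itemize}
\item[1.] The non-threshold eigenfunctions decay exponentially on all of them if and only if $\ell(\omega)=0$.
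\item[2.] Accumulation of eigenvalues at a threshold from above is absent on all of them if and only if $\ell(\omega)=0$.
\item[3.] The eigenvalues accumulate only at thresholds on all of them if and only if $\ell(\omega)<\infty$.
\end{itemize}
Counterexamples exist on $\R\times\Omega'$ for every compact connected cross-section $(\Omega',\mathfrak h)$ and either boundary condition. If $\ell(\omega)=\infty$, their point spectrum can contain any prescribed countable subset of $(\nu,\infty)$, where $\nu$ is a positive threshold.
\end{thm}

The value $\infty$ cannot be removed from Theorem~\ref{main}.1, even under the hypotheses of~\cite{Ka}.

\begin{thm}\label{super}
There is a manifold without boundary, with an axial analytic asymptotically cylindrical end, on which $\Delta$ has a non-threshold eigenfunction $\Psi$ with $\kappa(\Psi)=\infty$.
\end{thm}

Our example has dimension seven. We do not determine the smallest possible dimension.

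We illustrate Theorem~\ref{main}.2 by two metrics. Let $p_*\neq0$ be a fixed real smooth tensor in $E$. For $0<a<1$ the perturbation $p(x)=p_*\sin(x^a)/\log x$ is unbounded in every sector, and its first derivative is neither $O(1/x)$ nor integrable. It is subcritical by Proposition~\ref{real} with $m>1/(1-a)$. For $p(x)=p_*\sin(x/\log^2x)/\log x$ no derivative decays like a power. This end is subcritical too: cutting off $p(x+it)$ between $t=\log^2x$ and $t=\log^2x+1$ gives an extension with $\delta_\epsilon=O(x^{-2})$.

\section{Conjugated operator and rates of decay}\label{s4}

The results of this section are close to~\cite[Section~7]{Ka} and to the asymptotic theory~\cite{KM}. We give proofs because we need the limit~\eqref{rate} and assume only uniform convergence of the metric.

Let $V$ be the form domain of $\Delta_\Omega$. Put $\cH=L^2(\R;V)\cap H^1(\R;L^2(\Omega))$, and let $\cH'$ be its dual. For a real Lipschitz function $\varphi(x)$ we set $\cH_\varphi=e^\varphi\cH$ and $\cH'_\varphi=e^\varphi\cH'$, with the transported norms. Let $\mathcal B$ be the space of bounded continuous functions $\R\to E$. For small $q\in\mathcal B$ and $\mu\in\C$ define $L(q,\mu):\cH_\varphi\to\cH_\varphi'$ by the bilinear form
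\[
\langle L(q,\mu)u,v\rangle=\int_{\R\times\Omega}\bigl(G^{-1}[du,dv]-\mu uv\bigr)\rho\,dx\,d\mathrm{vol}_{\mathfrak h},
\qquad G=\mathsf g_\infty+q,\quad\rho=\Bigl(\frac{\det G}{\det\mathsf g_\infty}\Bigr)^{1/2}.
\]
This operator is holomorphic in $(q,\mu)$. For bounded $\mu$ and fixed weights $\varphi,\psi$ we have
\begin{equation}\label{pert}
\|L(q,\mu)-L(q',\mu)\|_{\cH_\varphi\to\cH'_\psi}\leq C\sup_xe^{\varphi(x)-\psi(x)}|q(x)-q'(x)|.
\end{equation}

We call $\beta\in\R\setminus\{0\}$ \emph{admissible} for $\mu_0\in\R$ if $\mu_0+\beta^2$ is not a threshold. The Fourier transform and the expansion in eigenfunctions of $\Delta_\Omega$ turn $e^{\beta x}L(0,\mu_0)e^{-\beta x}$ into multiplication by $(\xi+i\beta)^2+\nu_j-\mu_0$. For admissible $\beta$ the modulus of this symbol is at least $c(1+\xi^2+\nu_j)$. Therefore
\begin{equation}\label{iso}
L(q,\mu):\cH_{-\beta x}\to\cH'_{-\beta x}
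\end{equation}
is an isomorphism, with uniformly bounded inverse, for $(q,\mu)$ near $(0,\mu_0)$.

Fix a smooth non-decreasing function $\chi$ with $\chi=0$ for $x\leq0$ and $\chi=1$ for $x\geq1$, and put $\chi_T(x)=\chi(x-T)$. The norm of $\chi_Tp$ in $\mathcal B$ tends to zero as $T\to\infty$. An eigenfunction $\Psi$ with eigenvalue $\mu$ satisfies $L(\chi_Tp,\mu)\Psi=0$ for $x>T+1$. We write $\|\Psi\|_j$ for its norm in $H^1((j,j+1)\times\Omega)$.

\begin{lem}\label{dich}
Let $\beta$ be admissible for $\mu_0$. There are an integer $a$, a constant $C$, and a neighborhood of $\mu_0$ with the following property. If the eigenvalue of $\Psi$ lies in this neighborhood and $n_j=e^{2\beta j}\|\Psi\|_j^2$, then one of two alternatives holds:
\begin{itemize}
\item[(a)] $\sum_{j>i}n_j\leq Cn_i$ for all $i\geq a$, and $n_j$ decays exponentially;
\item[(b)] $n_j\geq e^{cj}$ for some $c>0$ and all large $j$.
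\end{itemize}
\end{lem}

\begin{proof}
Take $T$ so large that~\eqref{iso} is an isomorphism for $q=\chi_Tp$, and take $a>T+1$. For $a\leq i<k$ and $\zeta=\chi_i-\chi_k$ the equation for $\Psi$ gives
\[
\langle L(q,\mu)(\zeta\Psi),v\rangle=\int\bigl(\Psi\,G^{-1}[d\zeta,dv]-v\,G^{-1}[d\Psi,d\zeta]\bigr)\rho .
\]
The squared norm of this functional in $\cH'_{-\beta x}$ is at most $C(n_i+n_k)$. Hence $\sum_{i<j<k}n_j\leq C(n_i+n_k)$.

If $\liminf n_k=0$, then $t_i=\sum_{j>i}n_j$ satisfies $t_i\leq Cn_i=C(t_{i-1}-t_i)$, which gives (a). Otherwise $s_k=\sum_{a<j<k}n_j\to\infty$. Then $s_k\leq2Cn_k=2C(s_{k+1}-s_k)$ for large $k$, which gives (b).
\end{proof}

\begin{prop}\label{general}
Assertion~1 of Theorem~\ref{main} is valid. Moreover, the eigenvalues that have an eigenfunction with $\kappa(\Psi)>0$ can accumulate only at thresholds and only from below.
\end{prop}

\begin{proof}
Put $b_j=-j^{-1}\log\|\Psi\|_j$, so that $\liminf b_j\geq0$. By Lemma~\ref{dich}, for each $\beta>0$ admissible for $\mu$ either $\liminf b_j>\beta$ or $\limsup b_j<\beta$. The admissible numbers are dense. Hence $b_j$ has a limit in $[0,\infty]$, and this limit is not admissible. The $H^1$ norm of $\Psi$ on $(x,\infty)\times\Omega$ has the same rate. By the Caccioppoli inequality it is at most a constant times the $L^2$ norm on $(x-1,\infty)\times\Omega$. Thus~\eqref{rate} exists and equals $\lim b_j$. The trace inequality gives~\eqref{pointwise}.

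Now take an admissible $\beta<0$. Then (a) holds for all $\Psi\in\ker(\Delta-\mu)$. Let $\cM_i=\cM\setminus([i,\infty)\times\Omega)$. By (a), the restriction to $\cM_{a+2}$ is injective on $\ker(\Delta-\mu)$, and
\[
\|\Psi\|_{H^1(\cM_{a+2})}\leq C\|\Psi\|_{H^1(\cM_{a+1})}\leq C'\|\Psi\|_{L^2(\cM_{a+2})}.
\]
By Rellich's theorem $\ker(\Delta-\mu)$ is finite dimensional.

The last assertion follows by Perry's argument~\cite{Pe}. Let distinct eigenvalues $\mu_l\to\mu_0$ have normalized eigenfunctions with $\kappa(\Psi_l)>0$. Suppose that either $\mu_0$ is not a threshold or all $\mu_l>\mu_0$. Let $\nu_+$ be the least threshold greater than $\mu_0$, and take $0<\beta<\sqrt{\nu_+-\mu_0}$. For large $l$ we have $\kappa(\Psi_l)\geq\sqrt{\nu_+-\mu_l}>\beta$, so (a) holds with uniform constants. Thus $\Psi_l$ is bounded in $H^1(\cM)$ and $e^{\beta x}\Psi_l$ is bounded in $L^2$ on the end. The orthonormal sequence $\Psi_l$ is then precompact in $L^2(\cM)$, which is impossible.
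\end{proof}

\section{Reduction to ordinary differential equations}\label{s5}

Fix a real $\mu_0$ that is not a threshold. Let $\nu_+$ be the next threshold, and fix $\beta$ with $0<2\beta<\sqrt{\nu_+-\mu_0}$. Let $\Phi_1,\dots,\Phi_N$ be an orthonormal basis of real eigenfunctions of $\Delta_\Omega$ with eigenvalues $\sigma_j<\mu_0$. For complex $\mu$ near $\mu_0$ put
\[
k_j=\sqrt{\mu-\sigma_j},\qquad K=\diag(k_1,\dots,k_N),\qquad A_0(\mu)=i\diag(K,-K).
\]
To $w=(w^+,w^-)\in\C^{2N}$ there corresponds the solution
\[
u_{\mu,w}=\sum_{j=1}^N(2k_j)^{-1/2}\bigl(w_j^+e^{ik_jx}+w_j^-e^{-ik_jx}\bigr)\Phi_j
\]
of $L(0,\mu)u=0$. The map $w\mapsto u_{\mu,w}$ remains injective after restriction to $|x|<1$. So there is a smooth $\C^{2N}$-valued function $\lambda_\mu$ on $\R\times\Omega$, supported in $|x|\leq1$ and holomorphic in $\mu$, such that $\Lambda_\mu u=\int u\lambda_\mu$ satisfies $\Lambda_\mu u_{\mu,w}=w$.

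\begin{lem}\label{red}
For $q$ in a small ball around $0\in\mathcal B$ and $\mu$ in a small disk around $\mu_0$ the following holds.
\begin{itemize}
\item[i.] For each $w\in\C^{2N}$ the problem $L(q,\mu)u=0$, $\Lambda_\mu u=w$ has a unique solution $u=S(q,\mu)w\in\cH_{\beta|x|}$.
\item[ii.] The matrix $\mathcal A(q,\mu)=\Lambda_\mu\partial_xS(q,\mu)$ is bounded and holomorphic, $\mathcal A(0,\mu)=A_0(\mu)$, and
\begin{equation}\label{local}
|\mathcal A(q,\mu)-\mathcal A(q',\mu)|\leq C\sup_xe^{-\beta|x|}|q(x)-q'(x)|.
\end{equation}
\item[iii.] Let $q$ be uniformly continuous. Then $u\mapsto w(x)=\Lambda_\mu u(\cdot+x)$ is a bijection from the kernel of $L(q,\mu)$ in $\cH_{\beta|x|}$ onto the set of solutions of $w'=\mathcal A(q(\cdot+x),\mu)w$.
\item[iv.] For real $q$ and $\mu$ there are Hermitian matrices $\mathcal J(q,\mu)$, which also satisfy~\eqref{local}, such that $\mathcal J(0,\mu)=\diag(I,-I)$ and $w^*\mathcal J(q(\cdot+x),\mu)w$ is constant along the solutions in~iii.
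\end{itemize}
\end{lem}

\begin{proof}
Let $b=\beta$ or $b=2\beta$. We claim that
\begin{equation}\label{pair}
\{L(q,\mu),\Lambda_\mu\}:\cH_{b|x|}\to\cH'_{b|x|}\times\C^{2N}
\end{equation}
is an isomorphism for $(q,\mu)=(0,\mu_0)$. By separation of variables, the kernel of $L(0,\mu_0)$ in $\cH_{b|x|}$ consists of the functions $u_{\mu_0,w}$, and $\Lambda_{\mu_0}$ maps it bijectively onto $\C^{2N}$. Further, any $f\in\cH'_{b|x|}$ is the sum of $\chi f\in\cH'_{bx}$ and $(1-\chi)f\in\cH'_{-bx}$. Since $\pm b$ are admissible and $\cH_{\pm bx}\subset\cH_{b|x|}$, the isomorphisms~\eqref{iso} show that $L(0,\mu_0)$ is onto. This proves the claim.

It follows that~\eqref{pair} has a bounded holomorphic inverse near $(0,\mu_0)$. This gives i, and ii except for~\eqref{local}. Suppressing $\mu$, we have
\[
S(q)-S(q')=\{L(q),\Lambda\}^{-1}\bigl\{(L(q')-L(q))S(q'),0\bigr\}.
\]
We use~\eqref{pert} with $\varphi=\beta|x|$, $\psi=2\beta|x|$, and~\eqref{pair} with $b=2\beta$. It follows that the norm of $S(q)-S(q'):\C^{2N}\to\cH_{2\beta|x|}$ is bounded by the right hand side of~\eqref{local}. This implies~\eqref{local}.

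The set $\cH_{\beta|x|}$ is translation invariant, so $u(\cdot+x)=S(q(\cdot+x),\mu)w(x)$ by uniqueness. Applying $\Lambda_\mu\partial_x$ gives the equation in iii. Its coefficient is continuous, the map $u\mapsto w$ is injective, and both spaces have dimension $2N$. This proves iii.

Define $\mathcal J$ by the flux
\[
w^*\mathcal J(q,\mu)w=2\Im\int\bar u\,G^{-1}[du,d\chi]\,\rho,\qquad u=S(q,\mu)w.
\]
Testing the equation for $u$ with $(\chi-\chi_T)\bar u$ shows that the flux does not change if $\chi$ is replaced by $\chi_T$. This is the conservation law in iv. For $q=0$ the flux is $|w^+|^2-|w^-|^2$. The estimate for $\mathcal J(q)-\mathcal J(q')$ follows from the one for $S(q)-S(q')$.
\end{proof}

Now let $q=\chi_Tp$. We take $T$ so large, and the disk around $\mu_0$ so small, that Lemma~\ref{red} applies and~\eqref{iso} is an isomorphism. Put $A(x,\mu)=\mathcal A(q(\cdot+x),\mu)$ and $J(x,\mu)=\mathcal J(q(\cdot+x),\mu)$, and consider the system
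\begin{equation}\label{ode}
w'=A(x,\mu)w.
\end{equation}
By~\eqref{local}, $A\to A_0(\mu)$ and $J\to\diag(I,-I)$ as $x\to+\infty$. For real $\mu$ the conservation law expresses $J$ through the fundamental matrix of~\eqref{ode}. Hence $J$ is $C^1$ in $x$, and
\begin{equation}\label{cons}
J'+A^*J+JA=0.
\end{equation}

\begin{lem}\label{slow}
If $\mu$ lies in the disk and has an eigenfunction with $\kappa(\Psi)=0$, then $N>0$ and~\eqref{ode} has a non-zero solution that is square integrable on $\R_+$.
\end{lem}

\begin{proof}
The functional $f=L(q,\mu)(\chi_{T+1}\Psi)$ has compact support. By~\eqref{iso}, $f=L(q,\mu)v$ for some $v\in\cH_{-\beta x}$. The function $u=\chi_{T+1}\Psi-v$ belongs to $\cH_{\beta|x|}$, satisfies $L(q,\mu)u=0$, and is square integrable on $\R_+\times\Omega$. It is not zero, since otherwise $\kappa(\Psi)\geq\beta$. It remains to apply Lemma~\ref{red}.iii.
\end{proof}

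\section{Exponential decay of eigenfunctions and accumulation of eigenvalues}\label{s6}

We keep the notation of Section~\ref{s5} and assume that $N>0$. Matrices carry the Hilbert--Schmidt norm. For a matrix $A$ with $N\times N$ blocks $A_{ij}$ put
\[
F(A,Z)=A_{21}+A_{22}Z-ZA_{11}-ZA_{12}Z.
\]
This expression is linear in $A$, and $iF(A_0,Z)=KZ+ZK$. If $Z'=F(A,Z)$, then the graph of $Z$ is invariant under~\eqref{ode}. We solve this Riccati equation up to an error bounded by the defect. Choose $k_0>0$ with $\Re k_j\geq k_0$ for all $j$ and all $\mu$ in the disk, and fix
\[
\epsilon=\min\{\beta,k_0/2\}.
\]

\begin{lem}\label{ric}
Let $P$ be an extension, and let $T$ be sufficiently large. There is a matrix function $Z(x,\mu)$, of class $C^1$ in $x$, such that $Z\to0$ as $x\to+\infty$, the remainder $R=\partial_xZ-F(A,Z)$ is holomorphic in $\mu$, and
\begin{equation}\label{R}
|R(x,\mu)|\leq C\bigl(\delta_\epsilon(x)+e^{-\epsilon x}\bigr)
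\end{equation}
for all $x\geq1$ and all $\mu$ in the disk.
\end{lem}

\begin{proof}
Put $Q(z)=\chi_T(\Re z)P(z)$ and $\tilde A(z)=\mathcal A(Q(\cdot+z),\mu)$ for $\Im z\geq0$. For large $T$ the function $\tilde A$ is well defined and has bounded, uniformly continuous first derivatives. By~\eqref{local}, the quantity $\eta(x)=\sup_{t\geq0}|\tilde A(x+it)-A_0|$ is uniformly small for large $T$ and tends to zero as $x\to+\infty$.

The derivative of $\mathcal A$ in $q$ is complex linear, so $\bar\partial\tilde A(z)$ is this derivative applied to $\bar\partial Q(\cdot+z)$. Here $\bar\partial Q=\chi_T\bar\partial P+\frac12\chi_T'P$. From~\eqref{local} and~\eqref{defect} we get, for $x\geq1$,
\begin{equation}\label{dbar}
|\bar\partial\tilde A(x+it)|\leq Ce^{\epsilon t}\bigl(\delta_\epsilon(x)+e^{-\epsilon x}\bigr),\qquad|A(x,\mu)-\tilde A(x)|\leq C\delta_\epsilon(x).
\end{equation}

On each vertical half-line we solve $\partial_tZ=iF(\tilde A(x+it),Z)$ by means of the integral equation
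\[
Z(x,t)=-i\int_t^\infty e^{(t-t')K}F\bigl(\tilde A(x+it')-A_0,Z(x,t')\bigr)e^{(t-t')K}\,dt'.
\]
As $\eta$ is small and $\Re K\geq k_0$, the right hand side is a contraction of the unit ball in the space of bounded continuous functions of $t\geq0$. The fixed point satisfies $|Z|\leq C\eta(x)$. By the implicit function theorem it is $C^1$ in $x$ with values in this space, and both $Z$ and $\partial_xZ$ are holomorphic in $\mu$.

The function $R_0=\partial_xZ-F(\tilde A,Z)$ is bounded in $t$. Denote by $F_Z$ the derivative of $F$ in $Z$. Differentiating the equation for $Z$ in $x$, we obtain
\[
\partial_tR_0=iF_Z(\tilde A,Z)R_0+2iF(\bar\partial\tilde A,Z)=KR_0+R_0K+O\bigl(\eta|R_0|+|\bar\partial\tilde A|\bigr).
\]
Thus $\partial_t|R_0|\geq k_0|R_0|-C|\bar\partial\tilde A|$ for almost all $t$. Since $R_0$ is bounded, this implies
\[
|R_0(x,0)|\leq C\int_0^\infty e^{-k_0t}|\bar\partial\tilde A(x+it)|\,dt.
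\]
We take $Z$ at $t=0$. Then $R=R_0+F(\tilde A-A,Z)$, and~\eqref{dbar} gives~\eqref{R}.
\end{proof}

\begin{lem}\label{energy}
Let $\mu$ be real, and let $w\neq0$ be a solution of~\eqref{ode} that is square integrable on $\R_+$. For large $x$ there is a positive integrable $C^1$ function $\mathcal E$ such that, as $x\to+\infty$,
\begin{equation}\label{logE}
(\log\mathcal E)'=-2\Re\operatorname{tr}(RB^*)+o(1)|R|,\qquad B=\frac{w^-(w^+)^*}{|w^-||w^+|}.
\end{equation}
Moreover, $|B|=1$, and $B(x+t)=e^{-itK}B(x)e^{-itK}+o(1)$ uniformly for bounded $t$.
\end{lem}

\begin{proof}
The function $w^*Jw$ is constant and integrable on $\R_+$, hence zero. As $J\to\diag(I,-I)$, we have $|w^-|=(1+o(1))|w^+|$. So $B$ is defined for large $x$, and the last assertion follows from $A\to A_0$.

Put $\Gamma=\binom IZ$. Then $\Gamma^*J\Gamma\to I$. For large $x$ define
\[
\mathcal E(x)=\max_{a\in\C^N}\bigl\{2\Re\,(\Gamma a)^*Jw-(\Gamma a)^*J\Gamma a\bigr\}.
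\]
The maximum is attained at $a=(\Gamma^*J\Gamma)^{-1}\Gamma^*Jw=w^++o(|w|)$. Hence $\mathcal E=(1+o(1))|w^+|^2$, and $\mathcal E$ is positive and integrable.

At the maximum the expression in braces is stationary in $a$. We may therefore compute $\mathcal E'$ with any value of $a'$, and we take $a'=(A_{11}+A_{12}Z)a$. By the definition of $R$ this gives $(\Gamma a)'=A\Gamma a+\binom0{Ra}$. The terms containing $A$ and $J'$ cancel by~\eqref{cons}, and we are left with
\[
\mathcal E'=2\Re\,\binom0{Ra}^*J(w-\Gamma a)=-2\Re\,(w^-)^*Rw^++o(1)|R||w|^2.
\]
Division by $\mathcal E$ gives~\eqref{logE}.
\end{proof}

We will use the following observation: for $\omega\geq0$ and $c>0$,
\begin{equation}\label{obs}
\int_1^\infty\exp\Bigl(-c\int_1^x\omega\Bigr)dx<\infty\quad\Longrightarrow\quad\ell(\omega)\geq1/c.
\end{equation}
Indeed, the integrand is non-increasing, so it is $O(1/x)$.

\begin{proof}[Proof of Theorem~\ref{main}]
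Assertion 1 is contained in Proposition~\ref{general}.

Let the end be subcritical. Suppose that a non-threshold eigenvalue $\mu_0$ has an eigenfunction with $\kappa(\Psi)=0$. Take an extension with $\ell(\delta_\epsilon)=0$, and apply Lemmas~\ref{slow}, \ref{ric}, and~\ref{energy}. By~\eqref{R} and~\eqref{logE}, the integrable function $\mathcal E$ satisfies $\mathcal E(x)\geq c\exp(-C\int_1^x\delta_\epsilon)$ for large $x$. This contradicts~\eqref{obs}. Hence $\kappa(\Psi)>0$ for all non-threshold eigenfunctions. Since the thresholds form a discrete set, Proposition~\ref{general} gives the rest of assertion 2.

Let the end be at most critical, and suppose that eigenvalues accumulate at a non-threshold point $\mu_0$. By Proposition~\ref{general}, infinitely many of them have eigenfunctions with $\kappa=0$. Take an extension and a majorant $\omega$ as in Definition~\ref{classes}, and add $e^{-\epsilon x}$ to $\omega$. By~\eqref{R} and the Cauchy inequalities in $\mu$,
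\[
|R(x,\mu)|\leq C\omega(x),\qquad|R(x,\mu)-R(x,\mu_0)|\leq C|\mu-\mu_0|\,\omega(x)
\]
for $\mu$ near $\mu_0$. Given a large integer $M$, choose $M$ distinct eigenvalues $\mu_1,\dots,\mu_M$ of this kind with $|\mu_l-\mu_0|\leq M^{-1/2}$. Let $\mathcal E_l$ and $B_l$ be the functions provided by Lemmas~\ref{slow} and~\ref{energy}. Summing~\eqref{logE} we obtain
\begin{equation}\label{sum}
\sum_{l=1}^M(\log\mathcal E_l)'\geq-C\omega(x)\Bigl(\Bigl|\sum_{l=1}^MB_l(x)\Bigr|+\sqrt M\Bigr)
\end{equation}
for all sufficiently large $x$, with $C$ independent of $M$.

Up to $o(1)$, the $(i,j)$ entry of $B_l(x+t)$ oscillates in $t$ with the frequency $k_i(\mu_l)+k_j(\mu_l)$. For fixed $(i,j)$ these frequencies are distinct, because $k_i+k_j$ is strictly increasing in $\mu$. Therefore, for each fixed $\tau>0$,
\[
\frac1\tau\int_x^{x+\tau}\Bigl|\sum_lB_l\Bigr|^2\leq M+\frac{C_M}\tau+o(1)\qquad\text{as }x\to+\infty,
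\]
where $C_M$ does not depend on $\tau$. Fix $\tau$, and then $x_0$, so large that~\eqref{sum} holds and the right hand side is at most $4M$ for $x\geq x_0$. Then $\int_x^{x+\tau}|\sum_lB_l|\leq2\tau\sqrt M$. We split $[x_0,\infty)$ into intervals of length $\tau$ and use the monotonicity of $\omega$ to get
\[
\int_{x_0}^x\omega\,\Bigl|\sum_lB_l\Bigr|\leq2\sqrt M\Bigl(\int_{x_0}^x\omega+\tau\omega(x_0)\Bigr).
\]
Integration of~\eqref{sum} now gives
\[
\frac1M\sum_l\mathcal E_l(x)\geq\Bigl(\prod_l\mathcal E_l(x)\Bigr)^{1/M}\geq c_M\exp\Bigl(-\frac{3C}{\sqrt M}\int_1^x\omega\Bigr),\qquad c_M>0.
\]
The left hand side is integrable, so $\ell(\omega)\geq\sqrt M/(3C)$ by~\eqref{obs}. As $M$ is arbitrary, this contradicts $\ell(\omega)<\infty$.
\end{proof}

\section{Slowly decaying eigenfunctions}\label{s7}

Let $(\Omega',\mathfrak h)$ be a compact connected $n$-dimensional manifold, and let $\Delta_{\Omega'}\Phi=\nu\Phi$ with $\nu>0$. On $\cM=\R\times\Omega'$ consider the metric
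\[
\mathsf g=b(x)^{2n}dx\otimes dx+b(x)^2\mathfrak h,
\]
where $b>0$ is even and tends to $1$ at infinity. The cross-section of the end is the disjoint union of two copies of $\Omega'$. We have $\Delta=-b^{-2n}\partial_x^2+b^{-2}\Delta_{\Omega'}$. Thus $u(x)\Phi$ is an eigenfunction with eigenvalue $\mu$ if $0\neq u\in H^1(\R)$ and
\begin{equation}\label{sep}
u''+(\mu b^{2n}-\nu b^{2n-2})u=0.
\end{equation}

This already shows that thresholds must be excluded in Theorem~\ref{main}.2. Take $\mu=\nu$ large and $u=(1+x^2)^{-1}$. Then~\eqref{sep} can be solved for $b$ near $1$, and the resulting end is axial analytic.

\begin{proof}[Proof of Theorem~\ref{sharp}]
The ``if'' parts follow from Proposition~\ref{real} and Theorem~\ref{main}. For the converse let $\ell=\ell(\omega)>0$. We may assume that $\omega\to0$, since otherwise $\ell=\infty$ and we can replace $\omega$ by $x^{-1/2}$.

Let $k_1,k_2,\dots$ be distinct positive numbers, and put $\mu_i=\nu+k_i^2$ and $\epsilon_i=\eta2^{-i}e^{-k_i}$. Here $\eta\in(0,1/2)$ is small and will depend only on $m$ and $n$. We construct $b=1+f$ so that every $\mu_i$ satisfying
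\begin{equation}\label{cond}
\nu\epsilon_i\ell>4k_i
\end{equation}
is an eigenvalue with an eigenfunction of rate $0$. This proves the theorem. Indeed, if $\ell=\infty$, then~\eqref{cond} holds for any sequence $k_i$. If $\ell>0$, it holds for any sequence that tends to zero fast enough.

Let $u_i$ solve~\eqref{sep} with $\mu=\mu_i$, $u_i(0)=1$, $u_i'(0)=0$. The coefficient in~\eqref{sep} is $k_i^2+U_i$, where
\[
U_i=c_if+O(f^2),\qquad c_i=2nk_i^2+2\nu>2\nu.
\]
In the Pr\"ufer variables $u_i=r_i\sin\vartheta_i$, $u_i'=k_ir_i\cos\vartheta_i$ we have
\begin{equation}\label{prufer}
\vartheta_i'=k_i+\frac{U_i}{k_i}\sin^2\vartheta_i,\qquad(\log r_i^2)'=-\frac{U_i}{k_i}\sin2\vartheta_i.
\end{equation}
Choose $x_0\geq1$ with $\omega(x_0)\leq1$. Put $\tau_0=1$ and
\[
x_{j+1}=x_j+\tau_j,\qquad\omega_j=\omega(x_{j+1}),\qquad\tau_{j+1}=\min\{2\tau_j,\omega_j^{-1/2}\}.
\]
Then $1\leq\tau_j\to\infty$, $\tau_j\omega_j\to0$, and $\tau_j\omega_j\geq\frac12\int_{x_{j+1}}^{x_{j+2}}\omega$. Fix $\zeta\in C_c^\infty(0,1)$ with $0\leq\zeta\leq1$ and $\int\zeta=1/2$. Set $f=0$ on $[0,x_0]$. Once $f$ is defined on $[0,x_j]$, all the angles $\vartheta_i(x_j)$ are known, and we set
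\[
f(x)=\omega_j\,\zeta\Bigl(\frac{x-x_j}{\tau_j}\Bigr)\sum_i\epsilon_i\sin\bigl(2\vartheta_i(x_j)+2k_i(x-x_j)\bigr),\qquad x_j\leq x\leq x_{j+1}.
\]
The function $f$ is smooth, $|f|\leq\eta$, and $|f^{(r)}|\leq C_r\eta\,\omega$ for all $r$. Hence $|\partial_x^mp|\leq\omega$ if $\eta$ is small.

Fix $i$ and let $j\to\infty$. By~\eqref{prufer}, $\vartheta_i(x)=\vartheta_i(x_j)+k_i(x-x_j)+o(1)$ on $[x_j,x_{j+1}]$. The Riemann--Lebesgue lemma, and dominated convergence in the sum defining $f$, give
\[
\int_{x_j}^{x_{j+1}}f\sin2\vartheta_i\,dx=\tau_j\omega_j\bigl(\epsilon_i/4+o(1)\bigr).
\]
The term $O(f^2)$ contributes only $o(\tau_j\omega_j)$. So for large $j$
\[
\log r_i^2(x_{j+1})-\log r_i^2(x_j)\leq-\frac{\nu\epsilon_i}{2k_i}\tau_j\omega_j.
\]
Within each interval $\log r_i^2$ varies by $o(1)$. Consequently $\log r_i^2(x)\leq C_i-\frac{\nu\epsilon_i}{4k_i}\int_1^x\omega$. Under~\eqref{cond} this makes $r_i^2$ integrable, and the even function $u_i$ belongs to $H^1(\R)$. Finally, $(\log r_i)'\to0$, so $\kappa(u_i\Phi)=0$.
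\end{proof}

\section{Superexponential decay on axial analytic ends}\label{s8}

\begin{proof}[Proof of Theorem~\ref{super}]
We take $\cM=\R\times\mathbb T^2\times S^3\times S^1$, with coordinates $x$, $y=(y_1,y_2)$, $\theta\in S^3\subset\R^4$, and $\phi$. All circles have length $2\pi$. The limit metric will be the standard product metric, whose thresholds are integers. The eigenvalue will be $7/2$.

\emph{Step 1: matrix potentials.} Let $a_1(x),a_2(x)>0$, and let $M(x,y)$ be a small real symmetric $4\times4$ matrix. Define the symmetric matrix $Y$ by $2Y+(\operatorname{tr}Y)I=M$. Let $\sigma_0$ be the round cometric on $S^3$, let $L_{ik}=\theta_i\partial_{\theta_k}-\theta_k\partial_{\theta_i}$, and put $\sigma=\sigma_0+\sum_{i,j,k}Y_{ij}L_{ik}\otimes L_{jk}$. We define $\mathsf g$ by
\begin{equation}\label{cometric}
\mathsf g^{-1}=\partial_x\otimes\partial_x+\sum_{i=1}^2a_i\,\partial_{y_i}\otimes\partial_{y_i}+\sigma+\frac{\det\sigma_0}{a_1a_2\det\sigma}\,\partial_\phi\otimes\partial_\phi.
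\end{equation}
The last term makes the volume form the standard one. The fields $L_{ik}$ are divergence free, and direct calculation gives $\sum_kL_{ik}L_{jk}(v\cdot\theta)=-2\theta_iv_j-\delta_{ij}\,v\cdot\theta$ for $v\in\R^4$. Also, $v\cdot\theta$ is an eigenfunction on $S^3$ with eigenvalue $3$. Hence $\Psi=v(x,y)\cdot\theta$ satisfies $\Delta\Psi=\frac72\Psi$ if
\begin{equation}\label{vec}
\bigl(\partial_x^2+a_1\partial_{y_1}^2+a_2\partial_{y_2}^2+\tfrac12\bigr)v=Mv.
\end{equation}
The gain is that $v$ is vector valued and can be kept away from zero. Then~\eqref{vec} can be solved for $M$.

\emph{Step 2: a path of eigenfunctions.} Identify $\R^4$ with $\C^2$. For $k\geq1$ let $w_k=(e^{iky_1},0)$ if $k$ is odd, and $w_k=(0,e^{iky_2})$ if $k$ is even. From now on we regard $w_k$ as $\R^4$-valued. Choose continuous real functions $c_k$ on $[0,\infty)$, supported in $I_k=[k-1,k+\frac12]$, with $\sum c_k^2=1$. Only consecutive intervals $I_k$ intersect. Put $w^0(s)=\sum_kc_k(s)w_k$. For $i=1,2$ put $a_i^0(s)=(s^2+\frac12)/k^2$ on the intervals $I_k$ with $k\equiv i\pmod2$. Interpolate linearly between these intervals, and keep $a_2^0$ constant on $[0,1]$. Extend all three functions evenly to $s\in\R$. Then
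\begin{equation}\label{path}
|w^0|=1,\qquad\bigl(s^2+a_1^0\partial_{y_1}^2+a_2^0\partial_{y_2}^2+\tfrac12\bigr)w^0=0,\qquad\|w^0(s)\|_{C^r}\leq C_r(1+|s|)^r.
\end{equation}
The functions $a_i^0$ are bounded below by a positive constant and tend to $1$ as $|s|\to\infty$.

\emph{Step 3: approximation by entire functions.} Let $X\subset C^\infty(\mathbb T^2;\R^4)$ be the Banach space with the norm $\sum_\xi|\hat w(\xi)|e^{|\xi|}$. The function $D^0=(a_1^0,a_2^0,w^0):\R\to\R^2\times X$ is continuous. Let $\eta>0$ be small. We use Carleman's method to find an entire function $D=(a_1,a_2,w)$, with values in the complexification of $\R^2\times X$ and real on $\R$, such that
\begin{equation}\label{carl}
\|D(s)-D^0(s)\|\leq3\eta e^{-|s|},\qquad s\in\R.
\end{equation}
Write $D^0=\sum_{j\in\mathbb Z}D_j$ with $D_j$ continuous and supported in $[j-1,j+1]$. The convolution of $D_j$ with a sufficiently narrow Gaussian is entire, and on $\R$ it differs from $D_j$ by at most $2^{-|j|}\eta e^{-|s|}$. For $|j|\geq3$ it can also be made smaller than $2^{-|j|}$ in the disk $|s|\leq|j|/4$, because there $\Re(s-s')^2>0$ for $s'\in[j-1,j+1]$. The sum of these convolutions is the required $D$.

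For an odd function $s=s(x)$, to be chosen below, we set
\[
v(x,y)=\exp\Bigl(-\int_0^xs\Bigr)\,w(s(x))(y),
\]
and we use the coefficients $a_i(s(x))$ in~\eqref{cometric}. Denote by a dot the derivative in $s$. Equation~\eqref{vec} becomes $Mw=\varrho$, where
\[
\varrho=\bigl(s^2+a_1\partial_{y_1}^2+a_2\partial_{y_2}^2+\tfrac12\bigr)w-s'w+(s''-2ss')\dot w+(s')^2\ddot w.
\]
A symmetric solution is
\begin{equation}\label{M}
M=\frac{\varrho w^\top+w\varrho^\top}{w^\top w}-\frac{(w^\top\varrho)\,ww^\top}{(w^\top w)^2}.
\end{equation}
Regard $s,s',s''$ for the moment as independent complex variables. For real $s$ and $s'=s''=0$, \eqref{path} and~\eqref{carl} give $\|\varrho\|_{C^1(\mathbb T^2)}\leq C\eta(1+|s|)^3e^{-|s|}$. By continuity, there is a non-increasing function $\delta:[0,\infty)\to(0,1]$ such that the inequality
\begin{equation}\label{slowvar}
|\Im s|+|s'|+|s''|\leq\delta(|\Re s|)
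\end{equation}
implies $\|D(s)-D^0(\Re s)\|\leq4\eta e^{-|\Re s|}$ and $\|\varrho\|_{C^1}\leq C\eta e^{-|\Re s|/2}$, with $C$ independent of $\eta$. Under~\eqref{slowvar} we therefore have $w^\top w=1+O(\eta)$, and
\begin{equation}\label{Msmall}
\|M\|_{C^1(\mathbb T^2)}\leq C\eta(1+|\Re s|)e^{-|\Re s|/2}.
\end{equation}

\emph{Step 4: a slow holomorphic parameter.} We construct an odd holomorphic function $s(z)$ on $\mathcal S=\{|\Im z|<1+|\Re z|\}$, real on $\R$, which satisfies~\eqref{slowvar} and has $\Re s(z)\to+\infty$ as $z\to\infty$ in the right half of $\mathcal S$. Given $1\geq d_1\geq d_2\geq\dots>0$, put
\[
X_0=1,\qquad X_j=2X_{j-1}/d_j,\qquad s(z)=\sum_{j\geq1}d_j\tanh(z/X_j),\qquad\Sigma_j=\sum_{i<j}d_i.
\]
In the region $\Re\zeta\geq0$, $|\Im\zeta|\leq\frac12+\Re\zeta$ we have
\[
|\tanh\zeta|\leq C\min\{1,|\zeta|\},\qquad|\tanh\zeta-1|+|\tanh'\zeta|+|\tanh''\zeta|\leq C\min\{1,|\zeta|^{-1}\}.
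\]
Let $z\in\mathcal S$, $\Re z\geq0$, and $X_j\leq|z|<X_{j+1}$; if $|z|<X_1$, take $j=1$. We use the second bound for the terms with $i<j$, together with $\sum_{i<j}X_i/X_j\leq d_j$. The terms $i=j,j+1$ and their derivatives are $O(d_j)$. The remaining terms and their derivatives are $O(d_jX_{j+1}/X_i)$. Thus
\[
|s(z)-\Sigma_j|+|s'(z)|+|s''(z)|\leq C_0d_j
\]
with an absolute constant $C_0\geq1$. Now define recursively $d_j=\delta(\Sigma_j+1)/C_0$. This sequence is non-increasing. Moreover $\Sigma_j\to\infty$, since otherwise the $d_j$ would be bounded below by a positive number. As $|\Re s(z)-\Sigma_j|\leq1$, both required properties follow.

\emph{Step 5: conclusion.} Fix a sufficiently small $\eta$. By~\eqref{M} and~\eqref{Msmall}, the tensor~\eqref{cometric} is a Riemannian cometric for real $x$. It continues holomorphically to $\mathcal S$, with values in the smooth non-degenerate tensors, and it converges in $C^1$ to the product cometric as $z\to\infty$ in $\mathcal S$. So the end $\{|x|>1\}$ is axial analytic. The function $\Psi=v\cdot\theta$ is non-zero, satisfies $\Delta\Psi=\frac72\Psi$, and obeys
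\[
|\Psi|+|d\Psi|\leq C(1+|x|)\exp\Bigl(-\int_0^{|x|}s\Bigr).
\]
Since $s(x)\to+\infty$ as $x\to+\infty$, it is an eigenfunction with $\kappa(\Psi)=\infty$.
\end{proof}

\end{document}
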